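\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}
\title{Chainmail links and definite L-space surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be an integral surgery, with positive definite linking matrix, on the negative alternating chainmail link of a plane graph. We prove that $Y$ is an L-space if and only if an explicit function on the vertex labelings of the graph is positive. For trees, this is N\'emethi's theorem that the link of a surface singularity is an L-space exactly when the singularity is rational. As applications, we extend to plane graphs the theorem that algebraic links are L-space links, and we prove that a homology sphere L-space given by a definite outerplanar graph is a connected sum of Poincar\'e spheres.
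\end{abstract}

\maketitle

\section{Introduction}

Heegaard Floer homology singles out a class of rational homology spheres, the \emph{L-spaces}, by the equality $\operatorname{rk}\widehat{HF}(Y)=|H_1(Y;\Z)|$. (Our coefficients are $\F=\Z/2$.) An L-space has no co-orientable taut foliation \cite{OSgenus}, and irreducible L-spaces are conjectured to be characterized by their fundamental groups \cite{BGW}. A basic problem is to recognize them from a surgery diagram.

A knot or link is an \emph{L-space knot} or \emph{L-space link} if all its sufficiently large integral surgeries are L-spaces. Hedden \cite{Hedden} and Hom \cite{Hom} determined which cables are L-space knots. Hom, Lidman, and Vafaee \cite{HLV} did the same for Berge--Gabai satellites, and used them to build L-spaces with many hyperbolic pieces. These results, like the general theory of \cite{RR}, treat one filling slope at a time. Links with two components are studied in \cite{Liu, CZZ, SZ}. For links with many components, the model is a theorem of N\'emethi \cite{Nem05, Nem17}: the boundary of a definite plumbing of spheres along a tree is an L-space if and only if the tree satisfies Artin's rationality criterion \cite{Artin}. All such boundaries are graph manifolds. We extend N\'emethi's theorem from trees to arbitrary plane graphs, whose links are typically hyperbolic.

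\begin{defn}\label{def:Y}
Let $G=(V,E)$ be a finite loopless graph in $\mathbb{R}^2\times\{0\}\subset S^3$, with multiple edges allowed, and let $s\in\Z^V$. Thicken the vertices to disjoint disks, with counterclockwise boundaries $U_v$. Shorten the edges to disjoint arcs $\alpha_e$ that end inside these disks, and let $C_e=\partial(\alpha_e\times[-1,1])$. Then $Y(G,s)$ is the result of $s_v$-surgery on every $U_v$ and $(-1)$-surgery on every $C_e$.
\end{defn}

Blowing down the $C_e$ turns the $U_v$ into the \emph{chainmail link} $L_G$, which has one unknot for each vertex and one negative clasp for each edge. Thus $Y(G,s)$ is surgery on $L_G$ with framings $s_v+\deg v$. The linking matrix is that of the quadratic form
\[
Q(z)=\sum_{uv\in E}(z_u-z_v)^2+\sum_{v\in V}s_vz_v^2,\qquad z\in\Z^V.
\]
We call $(G,s)$ \emph{definite} if $Q$ is positive definite.

Order $\Z^V$ coordinatewise, so that $z>0$ means $z\ge0$ and $z\ne0$. For $z\ge0$, let $c_t(z)$ be the number of components of the subgraph induced on $\{v: z_v\ge t\}$, and set
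\begin{equation}\label{eq:chi}
\chi(z)=\sum_{t\ge1}c_t(z)+\sum_{uv\in E}\binom{|z_u-z_v|}{2}+\sum_{v\in V}s_v\binom{z_v}{2}.
\end{equation}
We call a definite pair $(G,s)$ \emph{rational} if $\chi(z)\ge1$ for all $z>0$. This is a finite check, since $\chi-Q/2$ grows at most linearly. Here is the main result.

\begin{thm}\label{thm:main}
Let $(G,s)$ be definite. Then $Y(G,s)$ is an L-space if and only if $(G,s)$ is rational. In that case its correction terms are
\[
d(Y(G,s),\mathfrak{s})=\min_k\frac{k^2-|V|}{4},
\]
where $k$ runs over the characteristic covectors of $Q$ that represent $\mathfrak{s}$, and $k^2=k^TQ^{-1}k$.
\end{thm}

When $G$ is a tree, $\chi$ is Artin's function and we recover N\'emethi's theorem. When $s\ge0$, every term of \eqref{eq:chi} is non-negative, and we recover Agol's theorem on chainmail links \cite{Agol}. That case contains the theorem of Ozsv\'ath and Szab\'o on branched double covers of alternating links \cite{OSdouble}. The difficulty lies in graphs that have both cycles and negative values of $s$.

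For a small example, join two vertices by three edges. With $s=(-2,7)$ we have $\chi(2,1)=0$, and $Y$ is $\pm\Sigma(2,3,7)$. With $s=(-1,2)$ the lattice is the same, but $Y=S^3$. Artin's own formula takes the value $-1$ at $(1,1)$ in both cases, so it has to be changed once $G$ has cycles.

In outline, the proof runs as follows. We compute the $H$-function of $L_G$ and insert it into the link surgery formula \cite{MO}, as Ozsv\'ath, Stipsicz, and Szab\'o did for trees \cite{OSS}. The result is a relative of N\'emethi's lattice complex \cite{Nem08}, with unknown higher differentials. In the rational case, a version of Laufer's computation sequences \cite{Laufer} contracts its sublevel sets. For the converse, N\'emethi used taut foliations on graph manifolds, which are not available here. Instead, we find a spin$^c$ structure in which one corner of the lattice is simple enough that an extra class must survive the higher differentials.

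The criterion has the following consequence.

\begin{cor}\label{cor:links}
Suppose that $(G,s)$ is definite and that $Y=Y(G,s)$ is an L-space.
\begin{enumerate}
\item Increasing $s$, doubling or contracting an edge, or passing to a sublink of the framed link $L_G$ again gives an L-space.
\item Any link made of meridians of the $U_v$ and parallel copies of the $C_e$ is an L-space link in $-Y$.
\end{enumerate}
\end{cor}

In particular, every definite chainmail diagram of $S^3$ produces L-space knots and links in $S^3$. Meridians in tree diagrams give exactly the algebraic links, for which the result is due to Hedden \cite{Hedden} and to Gorsky and N\'emethi \cite{GN}.

Ozsv\'ath and Szab\'o conjectured that every integer homology sphere L-space is a connected sum of Poincar\'e spheres, with either orientation. Our next theorem extends the fact that $E_8$ is the only minimal rational tree of determinant one \cite{Lipman}. Call a plane graph \emph{outerplanar} if every vertex lies on its unbounded face.

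\begin{thm}\label{thm:ZHS}
Suppose that $(G,s)$ is definite and that $Y(G,s)$ is an integer homology sphere and an L-space. Then $(\Z^V,Q)\cong\Z^b\oplus E_8^{\,a}$ for some $a,b\ge 0$. If $G$ is outerplanar, then $Y(G,s)$ is $S^3$ or a connected sum of Poincar\'e spheres.
\end{thm}

Combined with Theorem~\ref{thm:main}, the L-space conjecture makes the following prediction.

\begin{conj}
If $(G,s)$ is definite and not rational, then some prime summand of $Y(G,s)$ has a co-orientable taut foliation and a left-orderable fundamental group.
\end{conj}

We do not prove this. It is known for trees \cite{Nem17}.

\section{The main result}

Throughout, $(G,s)$ is definite. We write $x\cdot y$ for the bilinear form of $Q$, and identify each vertex and each subset of $V$ with its indicator vector. We write $\one$ for the all-ones vector, $e(S)$ for the number of edges with both ends in $S$, and $\vee,\wedge$ for the coordinatewise maximum and minimum.

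Non-negative vectors with disjoint supports have non-positive product. Thus, if $x=x^+-x^-$ is the decomposition into positive and negative parts, then $Q(x)\ge Q(x^+)+Q(x^-)$. Also, $Qx\ge0$ implies $x\ge0$, because then $0\le x\cdot x^-\le-Q(x^-)$.

\subsection{Surgery on chainmail links}\label{sec:moves}

Consider an edge $e=uv$. Erasing $C_e$ deletes $e$ from $G$. Changing its framing to $0$ contracts $e$: slide $U_u$ over $U_v$ along $\alpha_e$, and cancel $U_v$ against $C_e$. The new vertex has label $s_u+s_v$. Any loops created in this way can be discarded, since their circles are split unknots with framing $-1$.

Similarly, $0$-surgery on a meridian of $U_v$ removes that component from the framed link $L_G$. This deletes $v$ and adds to each $s_u$ the number of edges from $u$ to $v$. Contraction and vertex deletion restrict $Q$ to $\{z_u=z_v\}$ and $\{z_v=0\}$, respectively.

We recall Agol's argument that $L_G$ is an L-space link \cite{Agol}. If every $s_v$ is positive, then $\det Q_G=\det Q_{G-e}+\det Q_{G/e}$, and all three terms are positive. The surgery exact triangle \cite[Proposition 2.1]{OSlens} and induction on $|E|$ show that $Y(G,s)$ is an L-space.

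\subsection{Rational graphs}

For a characteristic covector $k$, put $\chi_k(x)=(Q(x)-k(x))/2$. Then
\[
\chi_k(x+y)=\chi_k(x)+\chi_k(y)+x\cdot y,\qquad \chi_k(S)=\sum_{v\in S}\chi_k(v)-e(S),
\]
and $(k-2Qx)^2=k^2+8\chi_k(x)$. The function $\chi_k$ is submodular:
\begin{equation}\label{eq:sub}
\chi_k(x\vee y)+\chi_k(x\wedge y)\le\chi_k(x)+\chi_k(y).
\end{equation}

Call $k$ \emph{strict} if $\chi_k(S)\ge1$ for all non-empty $S\subset V$. In that case, call $S$ \emph{tight} if $\chi_k(S)=1$. Tight sets are connected. By \eqref{eq:sub}, two tight sets that meet have tight union and intersection. Two disjoint tight sets joined by an edge also have tight union. Hence any connected union of tight sets is tight.

The \emph{layers} of $z\ge0$ are the components of the sets $\{v:z_v\ge t\}$ for $t\ge1$. Counted with multiplicity, they sum to $z$.

\begin{lemma}\label{lem:greedy}
Let $z\ge0$. If $k$ is strict, then $\chi_k(z)\ge\chi(z)$, with equality if and only if every layer of $z$ is tight. Equality holds for some strict $k$.
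\end{lemma}

\begin{proof}
Summing over layers gives $\sum_SQ(S)=\sum_{uv}|z_u-z_v|+\sum_vs_vz_v$. It follows that $\chi_k(z)-\chi(z)=\sum_S(\chi_k(S)-1)$, which proves the first claim.

Working from the top layers down, choose a spanning forest $T$ that contains a spanning tree of every layer. Orient each edge outside $T$ so that $z$ does not increase along it. Define $k$ by letting $\chi_k(v)$ be one more than the number of these edges with head $v$. Then $\chi_k(S)$ is the number of components of $T[S]$, plus the number of oriented edges entering $S$ from outside. So $k$ is strict and every layer is tight.
\end{proof}

Call $x\in\Z^V$ \emph{up-stable} for $k$ if $\chi_k(x+S)>\chi_k(x)$ for all non-empty $S$. Equivalently, $k-2Qx$ is strict. Call $x$ \emph{down-stable} if $\chi_k(x-S)>\chi_k(x)$ for all non-empty $S$.

\begin{lemma}\label{lem:laufer}
There is a least up-stable point $p_k$. There are sequences $x_0<\dots<x_r=p_k$, with every coordinate of $x_0$ arbitrarily negative, such that each $x_{j+1}-x_j$ is an indicator vector and
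\begin{equation}\label{eq:retract}
\chi_k(x\vee x_j)\le\chi_k(x)\qquad\text{for all }x\in\Z^V\text{ and all }j.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:sub}, inequality \eqref{eq:retract} holds whenever $x_j$ minimizes $\chi_k$ on $\{x\le x_j\}$. The vector $\rho=(\det Q)Q^{-1}\one$ has positive coordinates. For large $N$, the point $N\rho$ is up-stable, and $x_0=-N\rho$ minimizes $\chi_k$ on $\{x\le x_0\}$. Every up-stable point $y$ has $y\cdot v>-\chi_k(v)$ for all $v$. So for large $N$ it satisfies $Q(y-x_0)\ge0$, and hence $y\ge x_0$.

If $x_j$ is not up-stable, choose $x_{j+1}\ne x_j$ minimizing $\chi_k$ on $x_j+\{0,1\}^V$. For $x\le x_{j+1}$ we have $\chi_k(x)\ge\chi_k(x\vee x_j)\ge\chi_k(x_{j+1})$, so \eqref{eq:retract} persists. Now let $y\ge x_j$ be up-stable. Since $\chi_k(x_{j+1}\wedge y)\ge\chi_k(x_{j+1})$, we get $\chi_k(x_{j+1}\vee y)\le\chi_k(y)$ from \eqref{eq:sub}. But $(x_{j+1}\vee y)-y$ is an indicator vector, so it must vanish. Thus $y\ge x_{j+1}$. The sequence therefore stops, at the least up-stable point.
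\end{proof}

Since $\chi_{-k}(-x)=\chi_k(x)$, there is also a greatest down-stable point $q_k=-p_{-k}$, with the dual properties.

\begin{lemma}\label{lem:sandwich}
Suppose that $z\in\Z^V$ satisfies
\begin{equation}\label{eq:two}
(z-S)\cdot S\le-2
\end{equation}
for every non-empty $S\subset V$. Then $2Qz$ is the sum of two strict covectors.
\end{lemma}

\begin{proof}
Let $m$ be the covector with $m(v)=Q(v)$, and write $k=2y-m$ with $y$ an integral covector. Both $k$ and $2Qz-k$ are strict exactly when
\[
z\cdot S+e(S)+1\le y(S)\le m(S)-e(S)-1\qquad\text{for all }S\ne\emptyset.
\]
By \eqref{eq:two}, $y=(Qz+m)/2$ is a real solution. Both bounds are integers. On intersecting pairs of sets, the lower bound is supermodular and the upper bound is submodular. Such a system has an integral solution whenever it has a real one. This is Frank's discrete sandwich theorem, applied to the Dilworth truncations of the two bounds \cite[Chapters 46 and 48]{Schrijver}.
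\end{proof}

We also need to keep track of vectors of norm one. Let $B\subset V$. A vector $u\in\Z^B$ with $Q(u)=1$ has $u^+=0$ or $u^-=0$. Let $u_1,\dots,u_b$ be the positive ones. They are orthonormal, so $\Z^B=\Z^b\oplus R$, where $R$ has no vector of norm one. For $x=\sum n_iu_i+r$ with $r\in R$, put
\begin{equation}\label{eq:theta}
\Theta_B(x)=Q(x)+\sum_iu_i\cdot x=\sum_in_i(n_i+1)+Q(r).
\end{equation}
Then $\Theta_B\ge0$. If $x>0$, then either $r\ne0$ or some $n_i$ is positive, so $\Theta_B(x)\ge2$.

\begin{prop}\label{prop:equiv}
The following are equivalent.
\begin{itemize}
\item[(a)] $(G,s)$ is rational.
\item[(b)] $q_k\le p_k$ for every characteristic covector $k$.
\item[(c)] If $z\in\Z^V$ satisfies \eqref{eq:two} for every non-empty $S$, then $z\le0$.
\end{itemize}
If these fail and $G$ is connected, then there are a strict $k$ and a vector $z>0$ such that $p_k=0$, the set $V$ is tight, and $\chi_k(z)\le0$.
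\end{prop}

\begin{proof}
(a)$\Rightarrow$(b). Suppose $q_k\not\le p_k$. Replacing $k$ by $-k$ if necessary, we may assume $\chi_k(q_k)\le\chi_k(p_k)$. Replacing $k$ by $k-2Qp_k$, we may also assume $p_k=0$, so that $k$ is strict. Then $z=q_k\vee0$ is positive, and Lemmas~\ref{lem:greedy} and \ref{lem:laufer} give
\[
\chi(z)\le\chi_k(z)\le\chi_k(q_k)\le0.
\]
So (a) fails.

For the last assertion, increase the coordinates of this $k$ in steps of two for as long as it stays strict. This creates no new up-stable points and does not increase $\chi_k(z)$. When the process stops, every vertex lies in a tight set. So $V$ is tight if $G$ is connected.

(b)$\Rightarrow$(c). By Lemma~\ref{lem:sandwich}, write $2Qz=k+k'$ with $k$ and $k'$ strict. Then $0$ is up-stable for $k$. The point $z$ is down-stable for $k$, since $\chi_k(z-S)-\chi_k(z)=\chi_{k'}(S)$. Hence $z\le q_k\le p_k\le0$.

(c)$\Rightarrow$(a). Suppose that (a) fails. Call $z>0$ a \emph{partial solution} if it satisfies \eqref{eq:two} for every non-empty subset $S$ of its support. We construct a partial solution and then extend it.

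Take a minimal $z>0$ with $\chi(z)\le0$, and a strict $k$ with $\chi_k(z)=\chi(z)$. Note that $z$ is not an indicator vector. For non-empty $S$ in its support,
\[
0\ge\chi_k(z-S)+\chi_k(S)+(z-S)\cdot S\ge2+(z-S)\cdot S.
\]
So partial solutions exist. From now on let $z$ be one whose support $W$ is maximal.

We claim that each component $B$ of $G-W$ is joined to $W$ by at most one edge. If not, there is a path $A$ in $B$, possibly a single vertex, whose ends are joined to $W$ by two distinct edges. For $S=S_1\sqcup S_0$ with $S_1\subset W$ and $S_0\subset A$,
\[
(z+A-S)\cdot S=(z-S_1)\cdot S_1+(z-S_1)\cdot S_0+(A-S_0)\cdot S.
\]
The last two terms are non-positive, so this is at most $-2$ when $S_1\ne\emptyset$. It is also at most $-2$ when $S=S_0\neq\emptyset$, because at least two edges join $S_0$ to $W\cup(A-S_0)$. Then $z+A$ is a partial solution with larger support, which proves the claim.

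For each component $B$, choose $x_B\in\Z^B$ minimal among the minimizers of $\Theta_B(x)+2z\cdot x$. Comparison with $x=0$ gives $z\cdot x_B\le0$. So if an edge joins $B$ to $W$, then $x_B$ is non-negative at its endpoint in $B$. It follows that $x_B\cdot S_1\le0$ for all $S_1\subset W$. For non-empty $S\subset B$, comparison with $x_B-S$ gives
\[
2(z+x_B)\cdot S<2Q(S)-\Theta_B(S)\le2Q(S)-2,
\]
and therefore $(z+x_B-S)\cdot S\le-2$.

Put $z^*=z+\sum_Bx_B$. For a non-empty $S\subset V$, write $S_1=S\cap W$ and $S_B=S\cap B$. Then
\[
(z^*-S)\cdot S=(z-S_1)\cdot S_1+\sum_B\Big[(z+x_B-S_B)\cdot S_B+x_B\cdot S_1-2S_B\cdot S_1\Big].
\]
By the claim, $S_B\cdot S_1\ge-1$, so every bracket is non-positive. If $S_1\ne\emptyset$, the first term is at most $-2$. Otherwise, some bracket is at most $-2$. Thus $z^*$ satisfies \eqref{eq:two} for every $S$. It is positive on $W$, so (c) fails.
\end{proof}

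\subsection{Input from Heegaard Floer theory}

Let $L\subset S^3$ be an L-space link with components $L_v$, $v\in V$, and framing matrix $Q$. Its Alexander gradings are the vectors $\ba$ with $a_v\in\Z+\operatorname{lk}(L_v,L-L_v)/2$. To $\ba$ we associate the characteristic covector $k_\ba=Q\one-2\ba$. For $J\subset V$, the sublink $L_J$ is again an L-space link. It inherits the grading $\ba_J$ with coordinates $a_v-\operatorname{lk}(L_v,L-L_J)/2$.

The link Floer complex $\mathfrak{A}^-(L,\ba)$ has homology $\F[[U]]$, with generator in degree $-2H_L(\ba)$. We use the following standard properties \cite{Liu, BG}:
\begin{gather}
H_L(\ba)\ge H_{L_J}(\ba_J)\ge0,\qquad H_L(-\ba)=H_L(\ba)+\textstyle\sum_va_v,\label{eq:H}\\
d(S^3_Q(L),\ba)=\tfrac14(k_\ba^2-|V|)-2H_L(\ba)\quad\text{for sufficiently large framings}.\label{eq:large}
\end{gather}
For an unlink, $H(\ba)=\sum_v\max(0,-a_v)$.

\begin{lemma}\label{lem:H}
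For $L=L_G$ and $k=k_\ba$, we have $H_L(\ba)=-\min_{S\subset V}\chi_k(S)$.
\end{lemma}

\begin{proof}
The number $\chi_k(S)$ is the sum of the coordinates of $\ba_S$. So \eqref{eq:H} gives $H_L(\ba)\ge H_{L_S}(\ba_S)\ge-\chi_k(S)$. It also follows that neither side of the formula depends on $s$, so we may take every $s_v$ large.

The handles attached along the $C_e$ form a negative definite cobordism from $s$-surgery on the unlink $\bigcup U_v$ to $Y(G,s)$. Together with the handles along the $U_v$, they give a four-manifold with form $Q\oplus\langle-1\rangle^{|E|}$. Given an orientation of $G$, let $\operatorname{in}(v)$ be the in-degree of $v$, and put $a_v^0=\chi_k(v)-\operatorname{in}(v)$. Consider the characteristic class with value $s_v-2a^0_v$ on the handle $U_v$, and with value $\pm1$ on $C_e$ according to the orientation of $e$. On the summand $Q$ it takes the values
\[
s_v-2a_v^0+\deg v-2\operatorname{in}(v)=k(v),
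\]
so its square is $k^2-|E|$. Across a negative definite cobordism, $d$ increases by at least $(c_1^2+b_2)/4$ \cite[Section 9]{OSabs}. Applying \eqref{eq:large} at both ends, we obtain
\[
H_L(\ba)\le\sum_v\max\big(0,\operatorname{in}(v)-\chi_k(v)\big).
\]

We finish with Hakimi's path-reversal argument. Choose the orientation to minimize the right side. Let $S$ be the set of vertices from which a directed path, possibly of length zero, leads to a vertex $v$ with $\operatorname{in}(v)>\chi_k(v)$. No edge enters $S$ from outside. Every $v\in S$ has $\operatorname{in}(v)\ge\chi_k(v)$, since otherwise reversing a path would decrease the sum. So the sum equals $e(S)-\sum_{v\in S}\chi_k(v)=-\chi_k(S)$.
\end{proof}

A \emph{cube} is a set $\square=x+[0,1]^J\subset\mathbb{R}^V$ with $x\in\Z^V$ and $J\subset V$. Given $k$, its \emph{weight} $w(\square)$ is the minimum of $\chi_k$ over its vertices.

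\begin{prop}\label{prop:complex}
In the spin$^c$ structure represented by $k$, the completed group $HF^-(Y(G,s))$ is the homology of a complex $\mathcal{C}=\prod_\square\F[[U]]\,\square$, and $\widehat{HF}(Y(G,s))$ is the homology of $\widehat{\mathcal{C}}=\mathcal{C}/U\mathcal{C}$. The cube $\square$ has degree $\frac14(k^2-5|V|)+2w(\square)+\dim\square$, and
\[
\partial\square=\sum_{\square'\text{ a facet of }\square}U^{w(\square')-w(\square)}\square'+\partial'\square.
\]
Here $\partial'\square$ involves only faces of $\square$ that have codimension at least three and weight greater than $w(\square)$.
\end{prop}

\begin{proof}
The link surgery formula of Manolescu and Ozsv\'ath \cite{MO} computes $HF^-$ from the product of the complexes $\mathfrak{A}^-(L_J,\ba_J)$ over all pairs $(J,\ba)$. Its differential sends the factor $(J,\ba)$ to the factors $(J-N,\ba+QN')$ with $N'\subset N\subset J$. The components with $|N|=1$ induce isomorphisms once $U$ is inverted. The grading on the factor $(J,\ba)$ is shifted by $\frac14(k_\ba^2-5|V|)+|J|$; see \cite{Zemke} for the absolute normalization. For an L-space link, homological perturbation replaces each factor by its homology and preserves these properties \cite{Liu}.

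Fix $\ba$ with $k_\ba=k$, and label the factor $(J,\ba+Qx)$ by the cube $x+[0,1]^J$. The differential then sends each cube to its proper faces. Since $L_J$ is itself a chainmail link, Lemma~\ref{lem:H} gives $H_{L_J}((\ba+Qx)_J)=\chi_k(x)-w(\square)$. This yields the stated degree. A non-zero component from $\square$ to a face $\square'$ of codimension $c$ must therefore be $U^{w(\square')-w(\square)-(c-1)/2}$, with a non-negative integer exponent. The description of $\partial$ follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $k$. For $x\in\Z^V$, let $\beta(x)=x+[-\frac12,\frac12]^V$. Let $N_n$ be the union of the boxes $\beta(x)$ with $\chi_k(x)\le n$. The cells of $N_n$ are dual to the cubes of weight at most $n$. The complex $\widehat{\mathcal{C}}$ is finite-dimensional in each degree. Filtering it by weight gives a spectral sequence converging to $\widehat{HF}$, with
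\begin{equation}\label{eq:E1}
E_1=\bigoplus_nH^*(N_n,N_{n-1};\F).
\end{equation}
Here $H^0$ corresponds to the cubes of top dimension.

Take a sequence $x_j$ as in Lemma~\ref{lem:laufer}, and put $r_j(y)=y\vee(x_j+\frac12\one)$. We may assume that $r_0$ is the identity on $N_n$. If $y\in\beta(x)$, then both $r_j(y)$ and $r_{j+1}(y)$ lie in $\beta(x\vee x_{j+1})$. By \eqref{eq:retract}, the straight-line homotopy between them stays in $N_n$. Hence
\begin{equation}\label{eq:defret}
y\mapsto y\vee(p_k+\tfrac12\one)\quad\text{deformation retracts $N_n$ onto }N_n\cap\{y\ge p_k+\tfrac12\one\}.
\end{equation}
Dually, $y\mapsto y\wedge(q_k-\frac12\one)$ is homotopic to the identity of $N_n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(\Leftarrow)$ By Proposition~\ref{prop:equiv}, $q_k\le p_k$. The composite of the two maps above is therefore constant, so each $N_n$ is empty or contractible. Thus \eqref{eq:E1} has rank one. Its generator has top dimension and weight $\min\chi_k$, so its degree is $\frac14(k^2-|V|)+2\min\chi_k$. This shows that $Y(G,s)$ is an L-space with the stated correction terms.

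$(\Rightarrow)$ A disjoint union of graphs gives a connected sum, and $\chi$ is additive over components. So we may assume that $G$ is connected. Suppose that $Y(G,s)$ is an L-space but $(G,s)$ is not rational. Take $k$ and $z$ as in the last assertion of Proposition~\ref{prop:equiv}.

The cubes that lie in some half-space $\{y_v\le0\}$ form a subcomplex of $\widehat{\mathcal{C}}$. Let $\widehat{\mathcal{C}}_+$ be the quotient. Its $E_1$ page is \eqref{eq:E1} with $N_n$ replaced by $N_n\cap\{y\ge\frac12\one\}$. Since $p_k=0$, it follows from \eqref{eq:defret} that $\widehat{\mathcal{C}}\to\widehat{\mathcal{C}}_+$ is a quasi-isomorphism.

Let $\square_0=[0,1]^V$. The faces of $\square_0$ that survive in $\widehat{\mathcal{C}}_+$ are
\[
F_N=\square_0\cap\{y_v=1\text{ for all }v\in N\},\qquad N\subset V.
\]
Because $k$ is strict and $V$ is tight, $w(\square_0)=0$ and $w(F_N)=1$ for $N\ne\emptyset$. So for $N\ne\emptyset$ the term $\partial'F_N$ vanishes in $\widehat{\mathcal{C}}_+$, and $\partial F_N=\sum_{v\notin N}F_{N\cup\{v\}}$. These faces therefore span the cochain complex of a simplex, which is exact at $|N|\ge2$. For degree reasons, $\partial\square_0$ is a combination of the $F_N$ with $|N|=3$. It is a cycle, so it equals $\partial\gamma$ for some combination $\gamma$ of the $F_N$ with $|N|=2$. Thus $\zeta=\square_0+\gamma$ is a cycle in $\widehat{\mathcal{C}}_+$ whose only top-dimensional term is $\square_0$.

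For an L-space, the map $HF^-\to\widehat{HF}$ is onto. So some cycle $\omega=\sum c_\square\square$ in $\mathcal{C}$ has image homologous to $\zeta$. Boundaries have no top-dimensional terms. Hence $c_{\square_0}$ is a unit, while $c_{\square_1}$ is divisible by $U$ for the cube $\square_1=z+[0,1]^V$.

On the other hand, the codimension-one part of the equation $\partial\omega=0$ says that $U^{-w(\square)}c_\square$ is the same for adjacent top-dimensional cubes, and hence for all of them. So $c_{\square_1}=U^{w(\square_1)}c_{\square_0}$. Since $w(\square_1)\le\chi_k(z)\le0$, this is a contradiction.
\end{proof}

\section{Proofs of Corollary~\ref{cor:links} and Theorem~\ref{thm:ZHS}}

\subsection{L-space knots and links}

\begin{proof}[Proof of Corollary~\ref{cor:links}]
Increasing $s$ or doubling an edge does not decrease $Q$ or $\chi$. Contracting an edge or deleting a vertex restricts both to a sublattice. So (1) follows from Theorem~\ref{thm:main}.

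For (2), give the $i$-th component of the link the framing $-N_i$ in the diagram of Definition~\ref{def:Y}, where $N_i$ is a positive integer or $\infty$. If every $N_i$ is $1$ or $\infty$, the effect is to increase $s$ and add parallel edges, so we get an L-space by (1). In general, let $\xi_i$ be the covector of linking numbers of the $i$-th component with the $U_v$. The first homology of the surgery has order
\[
\Big(\prod_{N_i\ne\infty}N_i\Big)\det\Big(Q+\sum_{N_i\neq\infty}\xi_i\xi_i^T/N_i\Big).
\]
In each variable, the value at $N_i+1$ is the sum of the values at $N_i$ and at $\infty$. The exact triangle and induction show that all of these surgeries are L-spaces. Reversing orientation gives (2).
\end{proof}

\subsection{Homology spheres}

Write $\Z^V=\Z^b\oplus R$ as in \eqref{eq:theta}, with $B=V$. Put $K=-\sum_iu_i$, which we also regard as a covector by means of $Q$. Then $Q(x)-K(x)=\Theta_V(x)\ge2$ for all $x>0$. We write $v^*$ for the covector $x\mapsto x_v$.

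\begin{lemma}\label{lem:lattice}
If $(G,s)$ is rational and $Q$ is unimodular, then $R\cong E_8^{\,a}$ for some $a\ge0$.
\end{lemma}

\begin{proof}
Identify covectors with vectors, and order them as vectors. For a fixed $k$, every characteristic vector has the form $k-2x$. So $\kappa=k-2p_k$ is the greatest strict vector. For every $x$ we have $\chi_k(x)\ge\chi_k(x\vee p_k)\ge\chi_k(p_k)$, by Lemmas~\ref{lem:greedy} and \ref{lem:laufer} and rationality. The second inequality is strict unless $x\le p_k$. So $\kappa$ is also the least of the shortest characteristic vectors.

The vector $K$ satisfies \eqref{eq:two}. By Lemma~\ref{lem:sandwich} it is the average of two strict vectors, so $K\le\kappa$. Let $\kappa'$ be the projection of $\kappa$ to $R$. Both $K+\kappa'$ and $K-\kappa'$ are shortest characteristic vectors, so $K\pm\kappa'\ge\kappa\ge K$. Hence $\kappa'=0$, the lattice $R$ is even, and $\kappa=K$.

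Every vertex $v$ lies in a tight set for $K$. Otherwise $K\pm2v^*$ would both be strict, which is impossible as $K$ is the greatest strict vector. Let $A(v)$ be the smallest tight set containing $v$. If $A(u)=A(v)$ with $u\ne v$, then $K\pm2(u^*-v^*)$ would both be strict, which is again impossible. So in a suitable order the vectors $A(v)$ are unitriangular, and they form a basis of $\Z^V$. By \eqref{eq:theta}, their projections to $R$ have norm at most two. Thus $R$ is a unimodular root lattice.
\end{proof}

To identify the manifold, we remove one basis vector at a time. The intermediate lattices are not all unimodular, so suppose only that $(G,s)$ is rational and that $R$ is a root lattice. Then $K$ is a strict characteristic covector.

Every root $r\in R$ is positive or negative, since otherwise $r^+$ and $r^-$ would both have norm one. Let $\mathcal{B}$ be the basis of $\Z^V$ consisting of the $u_i$ and the simple positive roots. Each $x\in\mathcal{B}$ has $\chi_K(x)=1$. By rationality and Lemma~\ref{lem:greedy}, it is a sum of tight sets.

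By \eqref{eq:theta}, each tight set has the form $\ell-\sum_{i\in I}u_i$, where $\ell$ is a positive root or some $u_j$ with $j\notin I$. Let $\xi$ be a member of the basis dual to $\mathcal{B}$. Call it \emph{removable} if it is dual to a simple root, or to a maximal element of $\{u_1,\dots,u_b\}$. A removable $\xi$ is non-negative on every tight set.

\begin{lemma}\label{lem:remove}
In this situation, suppose that $G$ is outerplanar and that $\xi$ is removable. Then there is a knot $C$ in the diagram of $Y(G,s)$, with linking covector $\xi$, on which $0$-surgery gives $Y(G',s')$ for a rational outerplanar pair $(G',s')$ with lattice $\ker\xi$.
\end{lemma}

\begin{proof}
The tight sets span $\Z^V$, so the sets $A(v)$ are defined and distinct. Write $w\preceq u$ if $w\in A(u)$. This is a partial order. Its ideals are exactly the sets whose components are all tight. Thus $\chi_K(I)$ is at least the number $c(I)$ of components of $I$, with equality exactly for ideals.

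The covector $\xi$ is non-negative on ideals. By the max-flow min-cut theorem, it is a sum of covectors of the forms $v^*$ and $w^*-u^*$, where $u$ covers $w$. Each summand is non-zero and is non-negative on tight sets, hence on $\mathcal{B}$. Since $\xi$ belongs to the dual basis, there is only one summand. If $\xi=v^*$, take $C$ to be a meridian of $U_v$.

Otherwise $\xi=w^*-u^*$. If $u$ and $w$ are adjacent, draw a new edge parallel to one that joins them. Suppose they are not adjacent, and let $A=A(u)$. The sets $A$, $A-u$, and $A-u-w$ are ideals, while $A-w$ is not. Since $u\cdot w=0$,
\[
c(A)+c(A-u-w)=\chi_K(A-u)+\chi_K(A-w)>c(A-u)+c(A-w).
\]
As $A$ is connected, this says that at least two components of $A-u-w$ are adjacent to both $u$ and $w$. Shortest paths from $u$ to $w$ through two such components form a cycle with no chords, apart from parallel copies of its edges. By outerplanarity, no vertex lies inside this cycle. So we can draw a new edge from $u$ to $w$ in a bounded face.

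In either case, let $C$ be the circle of the new edge. By Section~\ref{sec:moves}, $0$-surgery on $C$ deletes a vertex or contracts the new edge. The resulting graph $G'$ is outerplanar, and its lattice is $\ker\xi$.

It remains to check rationality. The lattice $\ker\xi$ has basis $\mathcal{B}'=\mathcal{B}\cap\ker\xi$. Each $x\in\mathcal{B}'$ is a sum of tight sets on which $\xi$ vanishes, and these are sets of vertices of $G'$. Suppose $z\in\ker\xi$ satisfies \eqref{eq:two} in $G'$. Then $z\cdot S\le Q(S)-2=K(S)$ for each of these sets, so $z\cdot x\le K(x)\le0$. The Gram matrix of $\mathcal{B}'$ has non-negative inverse, and the members of $\mathcal{B}'$ are positive. Hence $z\le0$, and Proposition~\ref{prop:equiv} applies.
\end{proof}

We use one more standard fact. Let $D(Z)$ be the sum of the correction terms of $Z$. Suppose that $C$ is a null-homologous knot in an L-space $Z$ with $2H_1(Z;\Z)=0$, and that $Z_p(C)$ is an L-space for $p=1$ or $p=2$. Every spin$^c$ structure on $Z$ is self-conjugate and has $\widehat{HF}$ of rank one. So the arguments for L-space knots in $S^3$ \cite{OSlens, OSrational, NiWu} apply to each one separately; see also \cite{Gainullin}. They show that in each spin$^c$ structure, $\widehat{HFK}(Z,C)$ is a shifted copy of that of the unknot or of the right-handed trefoil. If the trefoil occurs $\nu$ times, then
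\begin{equation}\label{eq:nu}
D(Z_p(C))=pD(Z)-2\nu.
\end{equation}
Knot Floer homology detects genus and fiberedness \cite{OSgenus, Ni}. So $C$ is trivial if $\nu=0$. If $\nu=1$, then $Z=Z_1\#Z_2$, where $Z_2$ is a homology sphere and $C$ is a genus one fibered knot in $Z_1$. Its Alexander polynomial is $t+(|H_1(Z)|-2)+t^{-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:ZHS}]
The first claim follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:lattice}. Now let $G$ be outerplanar. Apply Lemma~\ref{lem:remove} repeatedly, dismantling each copy of $E_8$ in turn through the stages
\[
E_8,\quad E_7,\quad D_6,\quad D_4\oplus A_1,\quad D_4,\quad A_1^3,\quad A_1^2,\quad A_1,\quad 0,
\]
and then removing the $u_i$. Every manifold that occurs is an L-space, and the last one is $S^3$. Call a prime summand \emph{exotic} if it is a homology sphere other than $S^3$ and $\pm\Sigma(2,3,5)$. It suffices to show that each step from $Y$ to $Y'$ preserves the exotic summands. We compute $D$ using Theorem~\ref{thm:main}.

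\emph{Case 1: we remove some $u_j$.} Then $\xi=Qu_j$. So $C$ is null-homologous, and $-Y'$ is $(+1)$-surgery on $C\subset-Y$. Both manifolds have $D=0$. By \eqref{eq:nu}, $C$ is trivial and $Y'=Y$.

\emph{Case 2: we remove a summand $A_1$, with root $r$.} Then $2\xi=Qr$ and $\xi(r)=1$. So the dual knot of $C$ is null-homologous in $Y'$, and $Y$ is $(+2)$-surgery on it. Since the lattice splits, $D(Y)=2D(Y')$. By \eqref{eq:nu}, the dual knot is trivial and $Y=Y'\#\mathbb{RP}^3$.

\emph{Case 3: we pass from $E_8$, $E_7$, $D_6$, or $D_4$ to the next stage.} Here $\xi$ is the fundamental weight given by the highest root. So $C$ is null-homologous, and $-Y'$ is $(+2)$-surgery on $C\subset-Y$. The unimodular summands shift all correction terms of both manifolds by the same constant, which cancels in \eqref{eq:nu}. Apart from this shift, the correction terms of the reversed manifolds are as follows.
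\[
\begin{array}{c|c|c|c|c}
E_8&E_7&D_6&D_4&A_1\\\hline
2&\frac74,\ \frac14&\frac32,\ \frac12,\ 0,\ 0&1,\ 0,\ 0,\ 0&\frac14,\ -\frac14
\end{array}
\]
Their sums for $E_8$, $E_7$, $D_6$, $D_4\oplus A_1$, $D_4$, and $A_1^3$ are $2,2,2,2,1$, and $0$. Thus $\nu=1$ at each of the four steps. Since $|H_1(Y)|$ is $1$, $2$, or $4$, the monodromy of $C$ has trace $1$, $0$, or $-2$. It is therefore periodic or reducible.

So the exterior of $C$ is the connected sum of a graph manifold with a closed manifold that is common to $Y$ and $Y'$. The fillings of the graph manifold are connected sums of graph manifolds. Being L-spaces, they have no exotic summands \cite{BB}. Hence $Y$ and $Y'$ have the same exotic summands.
\end{proof}

Outerplanarity was used only to find a face containing both $u$ and $w$ in Lemma~\ref{lem:remove}. We do not know whether such a face exists for every rational plane graph of determinant one.

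\end{document}
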